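\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,fullpage}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{Theoremx}{Theorem}
\renewcommand{\theTheoremx}{\Alph{Theoremx}}
\newtheorem{Corollaryx}[Theoremx]{Corollary}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\dv}{div}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\p}{\mathfrak p}
\newcommand{\dd}{\mathfrak d}
\newcommand{\E}{\mathscr E}
\newcommand{\OO}{\mathcal O}
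\newcommand{\RR}{\mathcal R}
\newcommand{\NN}{\mathcal N}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\gs}{\geqslant}
\newcommand{\ls}{\leqslant}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\title[Murthy's Splitting Theorem for arbitrary modules]{Murthy's Splitting Theorem for arbitrary modules via zero-cycles on symmetric algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By results of Stafford and of De Stefani, Polstra and Yao, a finitely generated module has a free summand once its free rank at every prime $\p$ exceeds $\dim(R/\p)$. We treat the critical case, where equality is allowed, for affine algebras over an algebraically closed field. If the local free ranks are at least $3$, a free summand exists if and only if an explicit class in $K_0$ vanishes, and it is enough that this class be torsion. This extends Murthy's theorem from projective modules to arbitrary ones. The same method decides when the Forster--Swan bound is attained. In contrast, Suslin's Cancellation Theorem does not extend to this range.
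\end{abstract}
\maketitle

\section{Introduction}

In this paper $k$ is an algebraically closed field of any characteristic, and $R$ is a finitely generated commutative $k$-algebra, possibly singular or non-reduced. All modules are finitely generated. Two of the oldest local-global questions about a module ask whether it has a free summand, and how many generators it needs. Serre \cite{Serre} settled the first for projective modules of rank greater than $\dim(R)$. Forster and Swan \cite{Forster,Swan} showed that a module $L$ needs at most
\[
\max\{\mu_\p(L)+\dim(R/\p)\mid \p\in\Supp(L)\}
\]
generators, where $\mu_\p(L)$ is the minimal number of generators of $L_\p$. Eisenbud and Evans \cite{EE} derived both results from the theory of basic elements.

Serre's theorem was later freed from projectivity. Let $\E$ be a submodule of $\Hom_R(M,R)$. A \emph{free $\E$-summand} of $M$ is a free summand admitting a projection whose coordinates lie in $\E$. Let $\delta^\E_\p(M)$ be the largest rank of a free $\E_\p$-summand of $M_\p$. When $\E=\Hom_R(M,R)$ we write $\delta_\p(M)$.

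\begin{Theorem}[De Stefani--Polstra--Yao \cite{DSPY}, Section 4]\label{dspy}
If $\delta_\p^\E(M)\gs\dim(R/\p)+i$ for every prime $\p$, then $M$ has a free $\E$-summand of rank $i$.
\end{Theorem}

This holds over every commutative Noetherian ring, and for unrestricted splitting maps it goes back to Stafford \cite{Stafford}. If the bound is lowered by one, global obstructions appear. For projective modules they are understood.

\begin{Theorem}[Murthy \cite{Murthy}, Krishna \cite{Krishna}]\label{murthy}
Let $R$ be reduced of dimension $d\gs1$, and let $M$ be projective of rank $d$. Then $M$ has a non-zero free summand if and only if $\sum_j(-1)^j[\bigwedge^jM^\vee]=0$ in $K_0(R)$.
\end{Theorem}

We prove the corresponding statement for arbitrary modules. The new difficulty is that the bound can be critical at several nested primes at once, and the obstructions attached to them interact. They are recorded by a single class on an auxiliary scheme. Choose generators $m_1,\dots,m_n$ of $M$. Let $T$ be the cokernel of the map $\E\to R^n$, $\varphi\mapsto(\varphi(m_j))_j$, and let $t_1,\dots,t_n\in T$ be the images of the standard basis. For $i\gs1$ put
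\[
\Pi_i=\Proj\Big(\Sym_R(T)[U_1,\dots,U_i,U'_1,\dots,U'_i]\big/(U_aU'_b\mid 1\ls a,b\ls i)\Big).
\]
The Koszul complex of $t_1,\dots,t_n$ on $\Pi_i$ is supported on two disjoint copies of $\PP^{i-1}_R$, so it is a direct sum of two perfect complexes. Let $e_i(M,\E)\in K_0(\Pi_i)$ be the class of the summand supported on $U'=0$.

\begin{Theoremx}\label{A}
Assume that $\delta^\E_\p(M)\gs\max\{3,\dim(R/\p)\}+i-1$ for every prime $\p$. The following are equivalent:
\begin{enumerate}
\item $M$ has a free $\E$-summand of rank $i$;
\item $e_i(M,\E)=0$;
\item $e_i(M,\E)$ is torsion.
\end{enumerate}
\end{Theoremx}

There is a parallel result for generators. Write $\PP(L)=\Proj\Sym_R(L)$. The Forster--Swan bound equals $\dim\PP(L)+1$, and the next theorem says when it can be lowered.

\begin{Theoremx}\label{B}
Let $L$ be an $R$-module and $n\gs3$ an integer such that
\begin{equation}\label{hyp}
\mu_\p(L)+\max\{3,\dim(R/\p)\}\ls n+1\quad\text{for all }\p\in\Supp(L).
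\end{equation}
Then $L$ is generated by $n$ elements if and only if $(1-[\OO(-1)])^n\in K_0(\PP(L))$ is zero, if and only if this class is torsion.
\end{Theoremx}

Both theorems are cases of a lifting theorem, whose obstruction is constructed in Definition~\ref{class}.

\begin{Theoremx}\label{C}
Let $F$ be projective of rank $n\gs3$, let $L$ satisfy \eqref{hyp}, and let $\bar L$ be a quotient of $L$ with $\dim\PP(\bar L)<n$. A surjection $\bar x\colon F\to\bar L$ lifts to a surjection $F\to L$ if and only if $e(\bar x)=0$, if and only if $e(\bar x)$ is torsion.
\end{Theoremx}

Since a torsion obstruction suffices, there are consequences that do not mention $K$-theory.

\begin{Corollaryx}\label{D}
Under the hypotheses of Theorem~\ref{A}, \ref{B} or \ref{C}, the summand, generators or surjection in question exist in each of the following cases:
\begin{enumerate}
\item they exist after base change to a finite, faithfully flat $R$-algebra;
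\item $k=\overline{\mathbb F}_p$.
\end{enumerate}
\end{Corollaryx}

Theorem~\ref{A} and Corollary~\ref{D} apply in particular to $M=F^e_*R$, with $\E$ the degree $e$ part of a Cartier subalgebra. This is the situation that motivated Theorem~\ref{dspy}.

Baidya \cite{Baidya} extended Theorem~\ref{dspy} to summands and quotients that need not be free, again under numerical conditions that leave no obstruction. Murthy \cite[Section 5]{Murthy} studied generators by means of a Segre class in the group of zero-cycles of $\Spec(R)$. For projective modules over smooth algebras, motivic homotopy theory has since gone one step below the critical rank in characteristic zero \cite{ABH,AOSS}. Fasel and Yakerson \cite{FY} classify projective modules of critical rank on normal surfaces and threefolds. The Chern and Segre classes in these results are stable invariants, and no stable invariant can replace $e_i(M,\E)$. Indeed, Theorem~\ref{example} gives two stably isomorphic modules over a polynomial ring, both in the range of Theorem~\ref{A}, only one of which has a free summand. Local free ranks $1$ and $2$ are not covered by Theorem~\ref{A}.

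The idea of detecting free summands on a symmetric algebra comes from \cite[Section 2]{DSPY}, where it is credited to Mohan Kumar. In Section~\ref{S2} we use it to represent the obstruction by a zero-cycle. In Section~\ref{S3} we turn a relation in $K_0$ into a rational equivalence with modulus. In Section~\ref{S4} we place that equivalence on an affine surface, where theorems of Krishna and Suslin apply, and extract a framed curve that embeds in $\Spec(R)$. In Section~\ref{S5} we cancel the zeros along this curve and prove Theorem~\ref{C}. Section~\ref{S6} contains the remaining proofs and the counterexample to cancellation.

\section{The obstruction class}\label{S2}

In Sections~\ref{S2}--\ref{S5} we keep the hypotheses of Theorem~\ref{C}. Put $X=\Spec(R)$ and $L'=\ker(L\to\bar L)$. All points are closed points. By \eqref{hyp}, $\dim\PP(L)\ls n$, and the fibres of $\PP(L)\to X$ are projective spaces of dimension at most $n-3$.

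A \emph{lift} is a map $x\colon F\to L$ inducing $\bar x$. It defines a section of the rank $n$ bundle $V=F^\vee\otimes\OO(1)$, with zero scheme $\PP(\coker x)$. Thus $x$ has no zeros on $\PP(\bar L)$, and it is surjective exactly when it has no zeros at all.

The \emph{double} of a scheme $Y$ along a closed subscheme $Z$ is the finite $Y$-scheme with structure sheaf $\OO_Y\times_{\OO_Z}\OO_Y$. It consists of two copies $Y_+$ and $Y_-$ of $Y$, glued along $Z$.

\begin{Definition}\label{class}
The Koszul complex of a lift $x$ is exact near $\PP(\bar L)$. Placed on the positive copy and extended by zero, it is a perfect complex on the double of $\PP(L)$ along $\PP(\bar L)$. We let $e(\bar x)$ be its class in $K_0$ of this double.
\end{Definition}

\begin{Lemma}\label{indep}
The class $e(\bar x)$ is independent of the lift. It is zero if a surjective lift exists.
\end{Lemma}

\begin{proof}
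Two lifts $x,x'$ glue to a section of $V$ on the double. Its Koszul complex is the direct sum of that of $x$ on the positive copy and that of $x'$ on the negative copy. Its class is $\sum_j(-1)^j[\bigwedge^jV^\vee]$, whatever the lifts are. Fixing $x'$ gives the first claim. The Koszul complex of a surjective lift is exact.
\end{proof}

From now on let
\[
P=\PP(L)_{\rm red},\qquad D=P\cap\PP(\bar L),\qquad \Pi=\text{the double of $P$ along $D$},
\]
where the intersection is scheme-theoretic. The map $\pi\colon P\to X$ has the same fibres as $\PP(L)\to X$. Fix a closed set $B\subseteq P$ of dimension less than $n$ that contains $D$, such that $P^\circ=P\sm B$ is smooth of pure dimension $n$, or empty. For a scheme $Q$ over $P$, points over $B$ are called \emph{bad}, and $Q^\circ$ is the preimage of $P^\circ$.

Our general position arguments are dimension counts of the following kind. Suppose that each member of an algebraic family of dimension $a$ imposes a condition of codimension at least $c$ on an affine space $W$. Then the members whose condition holds for a given general element of $W$ form a family of dimension at most $a-c$, which is empty if $a<c$.

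A space of sections of a vector bundle \emph{separates} an open set if it surjects onto the sections over every subscheme of length at most two of that set. A line bundle is \emph{very ample} if it comes from an immersion into a projective space over $k$. Let $H$ be very ample on a scheme projective over $X$, and let $I$ be an ideal sheaf. For $d\gg0$, some finite-dimensional space of sections of $I\otimes H^d$ generates this sheaf and separates the complement of the zero set of $I$. General sections are always drawn from finite-dimensional spaces.

A \emph{vertical pair} is a subscheme of length two, reduced or not, contained in a fibre over $X$. If $Q=P\times\PP^N$ and $m=n+N$, the fibres of $Q\to X$ are smooth of dimension at most $m-3$. Hence
\begin{equation}\label{pairs}
\text{the vertical pairs in $P\times\PP^N$ form a family of dimension at most $2m-3$.}
\end{equation}

\begin{Lemma}\label{general}
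There is a lift $x$ whose zero scheme $z$ on $P$ is finite, reduced, contained in $P^\circ$, and mapped injectively to $X$.
\end{Lemma}

\begin{proof}
Let $W_0$ be the $k$-span of the products $a\varphi$, where $\varphi$ runs through generators of $\Hom_R(F,L')$, and $a$ runs through $1$ and algebra generators of $R$. Fix a lift $x_0$ and put $W=x_0+W_0$. Evaluation $W\to V(q)$ is onto for $q\notin D$. So a general $x\in W$ has finitely many zeros, all in $P^\circ$. Its zero scheme meets each fibre of $\pi$ in a linear subspace, hence in at most one reduced point. In particular, at a zero, $dx$ is injective on the tangent space to the fibre.

Now fix $q\in P^\circ$, and let $x\in W$ vanish at $q$ and have this injectivity property. By adding combinations of the elements $(a-a(\pi(q)))\varphi$, we can change $dx$ by any linear map that kills the tangent space to the fibre. So we can make $dx$ invertible. Therefore those $x$ that vanish at $q$, have the injectivity property, and have $dx$ singular, form a set of codimension at least $n+1$ in $W$. A general $x$ avoids this set for every $q$.
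\end{proof}

We fix such a lift $x$. The class $e(\bar x)$ pulls back to $[\OO_{z_+}]\in K_0(\Pi)$. If $z$ is empty then $x$ is surjective, so we assume $z\ne\emptyset$.

\section{From $K_0$ to zero-cycles with modulus}\label{S3}

In this section $Y$ denotes $P$ or $\Pi$. We use a variant of the Levine--Weibel Chow group \cite{LW} in which, as in \cite{BK}, curves need not be embedded.

\begin{Definition}
A projective morphism $\nu\colon Q\to Y$ is \emph{admissible of dimension $m$} if $\dim Q\ls m$, the bad locus of $Q$ has dimension at most $m-1$, and $Q$ is locally defined by $n+N-m$ equations in a closed embedding $Q\subseteq Y\times\PP^N$.
\end{Definition}

The last condition does not depend on the embedding into a smooth $Y$-scheme, as one sees by passing to the product of two embeddings. Over $Y^\circ$ it says that $Q^\circ$ is a local complete intersection of pure dimension $m$. For $m=0$ there are no bad points. A $\PP^{r-1}$-bundle over $Q$ is admissible of dimension $m+r-1$.

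Let $\Gamma$ be an admissible curve. A \emph{unit along $B$} is an invertible function $f$ on a dense open subset of $\Gamma$ that contains the bad points. Its divisor is a zero-cycle on the Cohen--Macaulay curve $\Gamma^\circ$. Let $\CH(Y)$ be the group of zero-cycles on $Y^\circ$ modulo all cycles $\nu_*\dv(f)$.

We first show that a zero-cycle which is torsion in $K_0(Y)$ is torsion in $\CH(Y)$. Statements of this kind are due to Levine; see \cite{Levine} and the introduction of \cite{Krishna}. We give a proof of the version needed here, modelled on the intersection bundles of Deligne and Elkik \cite{Elkik} and on \cite[Chapter 3]{Fulton}.

\begin{Lemma}\label{pairing}
For $Q$ admissible of dimension $m$ there are symmetric multilinear maps $\lr{-}_Q\colon\Pic(Q)^m\to\CH(Y)$, equal to $\nu_*[Q]$ when $m=0$, such that
\[
\lr{M_1,\dots,M_m}_Q=\lr{M_1,\dots,M_{m-1}}_{Z(s)}
\]
whenever $s$ is a section of $M_m$ whose zero scheme is admissible of dimension $m-1$.
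\end{Lemma}

\begin{proof}
Call such a section \emph{proper}. Products of proper sections are proper, and so is a general section of a very ample bundle. For $m=1$, push forward the divisor of a rational section of $M_1$ that is a generator at the generic points and the bad points. Two such sections differ by a unit along $B$.

Let $m\gs2$, and let $s$ be a proper section of $M$. Let $u$ be a general section of a very ample bundle $H$. Then $Z(u)$ and $Z(s,u)$ are admissible of dimensions $m-1$ and $m-2$. By induction, for $\alpha\in\Pic(Q)^{m-2}$,
\[
\lr{\alpha,H}_{Z(s)}=\lr{\alpha}_{Z(s,u)}=\lr{\alpha,M}_{Z(u)}.
\]
One $u$ serves for finitely many $s$, and very ample bundles generate $\Pic(Q)$. So the restriction of $\lr{-}_{Z(s)}$ to $\Pic(Q)^{m-1}$ depends only on $M$, and is additive in $M$. It therefore extends additively to all $M\in\Pic(Q)$. The displayed formula gives symmetry in the last two arguments.
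\end{proof}

We regard $\lr{-}_Q$ as a linear map on $\Sym^m\Pic(Q)$, and omit pull-backs from the notation. Let $h_j$ be the complete symmetric polynomial of degree $j$.

\begin{Lemma}\label{segre}
Let $Q$ be admissible of dimension $m$, let $G$ be a vector bundle of rank $r\gs1$ on $Q$, and let $\lambda$ be the class of the tautological quotient line bundle on $\PP(G)$. Then $\lr{\lambda^{r-1}\beta}_{\PP(G)}=\lr{\beta}_Q$ for $\beta\in\Sym^m\Pic(Q)$. If $G$ has a full flag with quotients $G_1,\dots,G_r$, then
\[
\lr{\lambda^{r-1+j}\beta}_{\PP(G)}=\lr{h_j(G_1,\dots,G_r)\,\beta}_Q\qquad\text{for }\beta\in\Sym^{m-j}\Pic(Q).
\]
\end{Lemma}

\begin{proof}
For the first formula we may take $\beta$ to be a product of very ample classes. Cutting by general sections reduces us to $m=0$. Then $\PP(G)=\PP^{r-1}\times Q$, and we cut by coordinate hyperplanes.

The second formula is now clear if $j=0$ or $r=1$. Otherwise, the subbundle $G_1\subseteq G$ gives a proper section of $\lambda-G_1$, with zero scheme $\PP(G/G_1)$. Write one factor $\lambda$ as $G_1+(\lambda-G_1)$. The formula follows by induction from
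\[
h_j(G_1,\dots,G_r)=G_1h_{j-1}(G_1,\dots,G_r)+h_j(G_2,\dots,G_r).\qedhere
\]
\end{proof}

\begin{Proposition}\label{RR}
Let $w\subseteq Y^\circ$ be a finite reduced subscheme. If $c[\OO_w]=0$ in $K_0(Y)$, then $c\,n!\,w=0$ in $\CH(Y)$.
\end{Proposition}

\begin{proof}
We may work on one connected component of $Y$ at a time. The blow-up $\tilde Y$ of $w$ is admissible of dimension $n$. Let $E$ be the exceptional divisor. Pulling back the Koszul complex of a regular system of parameters shows that the derived pull-back of $\OO_w$ has homology sheaves $\bigwedge^j(\Omega_E(1))$. The dual of $\Omega_{\PP^{n-1}}(1)$ has a section vanishing at exactly one reduced point. So $[\OO_w]$ pulls back to the class of one point on each component of $E$, which is
\[
(1-[\OO(-E)])(1-[\OO(E)])^{n-1}=:\sum_ja_j[\OO(jE)].
\]
Substituting $e^t$ for $[\OO(E)]$ gives $\sum_ja_jj^n=(-1)^{n-1}n!$.

The relation $c\sum a_j[\OO(jE)]=0$ follows from finitely many short exact sequences of vector bundles. Choose a tower of projective bundles $Q\to\tilde Y$ over which all these bundles have full flags. By Lemma~\ref{segre} there is $\eta\in\Sym\Pic(Q)$ with $\lr{\beta\eta}_Q=\lr{\beta}_{\tilde Y}$ for all $\beta\in\Sym^n\Pic(\tilde Y)$. To a bundle on $Q$ with flag quotients $G_1,\dots,G_r$ attach the element
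\[
\lr{(G_1^n+\dots+G_r^n)\,\eta}_Q.
\]
The power sum is an integer polynomial in $h_1,\dots,h_n$. By Lemma~\ref{segre}, the factors $h_j$ can be replaced, one at a time, by those of any other flag. So this element does not depend on the flag, and it is therefore additive in our exact sequences. We obtain $c\sum_ja_jj^n\lr{E^n}_{\tilde Y}=0$. Finally, $\lr{E^n}_{\tilde Y}=\lr{E^{n-1}}_E=(-1)^{n-1}w$.
\end{proof}

Next we pass from $\Pi$ to $P$ and improve the curves. The comparison between cycles on a double and cycles with modulus is an idea of Binda and Krishna \cite{BK}.

\begin{Definition}
A \emph{good curve} is an admissible curve $\nu\colon C\to P$ that is finite over $X$, with $C^\circ$ smooth. A \emph{good function} on $C$ is a unit along $B$ that equals $1$ on the scheme $\nu^{-1}(D)$. Let $\RR$ be the set of cycles $\nu_*\dv(f)$, where $f$ is a good function on a good curve. It is a group, since we may take disjoint unions.
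\end{Definition}

\begin{Lemma}\label{pencil}
Let $Q=P\times\PP^N$, $m=n+N$, and let $H$ be very ample on $Q$. Let $G=\bigoplus_{j=1}^mH^{d_j}$, with all $d_j$ sufficiently large. If two sections $s,s'$ of $G$ agree on $D\times\PP^N$ and have finite zero schemes contained in $Q^\circ$, then $\nu_*[Z(s)]-\nu_*[Z(s')]\in\RR$.
\end{Lemma}

\begin{proof}
Generators $u_1,\dots,u_l$ of $L'$ are sections of $\OO_P(1)$ that cut out $D$. By Serre vanishing, $s'-s=\sum u_i\sigma_i^0$ for sections $\sigma_i^0$ of $G\otimes\OO_P(-1)$. Choose a space $W$ of sections of this bundle that contains the $\sigma_i^0$ and is a direct sum of separating spaces for the $m$ summands.

We claim that, for $u\in L'$ and general $\sigma\in W$, the scheme $Z(s+u\sigma)$ is finite, lies in $Q^\circ$, and has the same push-forward as $Z(s)$ modulo $\RR$. The lemma follows. Indeed, choosing $\sigma_1,\dots,\sigma_l$ successively, we connect both $s$ and $s'$ to
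\[
s+\sum u_i\sigma_i=s'+\sum u_i(\sigma_i-\sigma_i^0).
\]

The section $s+u\sigma$ equals $s$ where $u=0$, and is general elsewhere. This gives the first two assertions of the claim. Consider the $\PP^1$-bundle over $Q$ with homogeneous coordinates $(a:b)$ such that $b/a$ is a section of $\OO_P(1)$. In it, let $\Gamma$ be the zero scheme of $as+b\sigma$. Then
\[
\Gamma\cap\{b=0\}=Z(s),\qquad\Gamma\cap\{b=ua\}=Z(s+u\sigma).
\]
On $b\neq0$, put $t=a/b$, so that $\Gamma$ is given by $\sigma(q)+ts(q)=0$. Counting dimensions shows that $\Gamma$ is an admissible curve. At a point $(q,t)$ over $Q^\circ$, the condition that the equation holds and has singular derivative in $q$ has codimension $m+1$ in $W$. So $\Gamma^\circ$ is generically smooth, and hence reduced.

By \eqref{pairs}, the pairs $(q,t),(q',t')$ with $q\ne q'$ in the same fibre over $X$ form a family of dimension at most $2m-1$. Each imposes $2m$ conditions, so none lies on $\Gamma$. Also $\sigma$ has no zero on $Z(s)$, so $q$ determines $t$. Thus $\Gamma$ is quasi-finite over $X$, and hence finite.

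Normalizing $\Gamma$ over $P^\circ$ gives a good curve. On it $(b-ua)/b$ is a good function, whose divisor pushes forward to $\nu_*[Z(s+u\sigma)]-\nu_*[Z(s)]$.
\end{proof}

\begin{Proposition}\label{modulus}
If $e(\bar x)$ is torsion, then a positive multiple of $z$ lies in $\RR$.
\end{Proposition}

\begin{proof}
By Proposition~\ref{RR}, $z_+$ is torsion in $\CH(\Pi)$. A cycle on $\Pi^\circ$ is a pair $(\alpha_+,\alpha_-)$ of cycles on $P^\circ$. Put $\rho(\alpha_+,\alpha_-)=\alpha_+-\alpha_-$. It suffices to show that $\rho(\nu_*\dv f)\in\RR$ when $\Gamma\subseteq\Pi\times\PP^N$ is an admissible curve and $f$ is a unit along $B$.

Let $m=n+N$, and pull back a very ample $H$ from $P\times\PP^N$. Choose a finite subset of the domain of $f$ that contains the bad points and meets every component of $\Gamma$. For $d\gg0$, general sections $\varphi_1,\dots,\varphi_{m-1}$ of $I_\Gamma\otimes H^d$ generate $I_\Gamma$ at these points, and their zero scheme $\Gamma'$ is an admissible curve. Extend $f$ by $1$ on $\Gamma'\sm\Gamma$. This gives a unit along $B$ on $\Gamma'$. Its divisor is unchanged, because $\Gamma$ and $\Gamma'$ agree at the generic points of $\Gamma$.

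For $d'\gg0$ choose a section $g'$ of $H^{d'}$ that vanishes to high order at the finitely many points of $\Gamma'$ outside the domain of $f$, and is non-zero at the bad points and generic points of $\Gamma'$. Then $fg'$ is regular on $\Gamma'$, and by Serre vanishing it extends to a section $g$ of $H^{d'}$. So
\[
\dv(f)=[Z(\varphi,g)]-[Z(\varphi,g')].
\]
Each of $(\varphi,g)$ and $(\varphi,g')$ is a pair of sections on $P\times\PP^N$ that agree on $D\times\PP^N$. By Lemma~\ref{pencil}, $\rho\nu_*$ sends each term on the right into $\RR$.
\end{proof}

\section{Reduction to an affine surface}\label{S4}

In this section we assume that $cz\in\RR$ for some $c>0$. Removing torsion by passing to a surface is a method of Bloch, used for singular varieties by Levine and Krishna. Here the surface must be affine, and in general position over $X$. We use the following two results, in dimension two only.

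\begin{Theorem}\label{inputs}
Let $A$ be a finitely generated $k$-algebra of dimension $d$.
\begin{enumerate}
\item {\rm(Krishna \cite[Corollary 1.5]{Krishna})} If $A$ is reduced and $d\gs2$, the subgroup of $K_0(A)$ generated by the classes of smooth points of codimension $d$ is torsion-free.
\item {\rm(Suslin \cite{Suslin})} Stably isomorphic projective $A$-modules of rank $d$ are isomorphic.
\end{enumerate}
\end{Theorem}

\begin{Lemma}\label{aux}
Every $q\in P^\circ$ lies on a good curve $\Delta\subseteq P$. For every finite subset of $\Delta\sm\{q\}$, there is a regular good function on $\Delta$ with a simple zero at $q$ and no zero in that subset.
\end{Lemma}

\begin{proof}
Intersect $n-1$ general hypersurfaces of large degree through $q$. The result is an admissible curve, smooth over $P^\circ$ by Bertini's theorem. By \eqref{pairs} it has no vertical pair away from $q$, so it is finite over $X$. In particular it is affine, and the Chinese Remainder Theorem provides the function.
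\end{proof}

\begin{Proposition}\label{surface}
There are an integer $N$, a line bundle $H$ on $Q=P\times\PP^N$, sections $\varphi_1,\dots,\varphi_{m-2}$ of $H$ (where $m=n+N$) with zero scheme $\Sigma$, and a subset $\tilde z\subseteq\Sigma$ mapping bijectively to $z$, with the following properties.
\begin{enumerate}
\item $\Sigma=\Spec(A)$ is finite over $X$ and has dimension two. The $d\varphi_j$ are independent at the points of $\tilde z$.
\item For some finite set $\Theta\subseteq\Sigma\sm\tilde z$, the vertical pairs in $\Sigma\sm\Theta$ form a family of dimension at most one, and only finitely many of them meet $\tilde z$.
\item Let $\dd\subseteq A$ be the ideal of the preimage of $D$, and put $\tilde A=A\times_{A/\dd}A$. Then $[\OO_{\tilde z_+}]=0$ in $K_0(\tilde A)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Write $cz=\nu_*\dv(f_0)$, with $f_0$ a good function on a good curve $C_0$. We first enlarge $C_0$ so that this relation holds before pushing forward.

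Let $q$ lie in $z$ or in the image of the support of $\dv(f_0)$. Let $q_1,\dots,q_r$ be the points of that support over $q$. By Lemma~\ref{aux}, choose a good curve $\Delta$ through $q$ and regular good functions $g_1,\dots,g_r$ with $\dv(g_j)=q+w_j$, where the supports of the $w_j$ are pairwise disjoint and miss $q$. Take copies $\Delta_0,\dots,\Delta_r$ of $\Delta$. For $j\gs1$, glue the point $q$ of $\Delta_j$ to $q_j$, and glue each point of the support of $w_j$ on $\Delta_j$ to the same point on $\Delta_0$. Let $\tilde q$ be the point $q$ of $\Delta_0$. On the glued curve,
\[
q_j-\tilde q=\dv(g_j|_{\Delta_j})-\dv(g_j|_{\Delta_0}).
\]
Doing this for every $q$ gives a curve $C_1$, finite over $X$. The only singularities of $C_1^\circ$ are ordinary nodes, so $C_1$ is admissible. We call $C_0$ and the curves $\Delta_j$ its \emph{pieces}; they are closed subschemes of $C_1$. The set $\tilde z=\{\tilde q\mid q\in z\}$ consists of smooth points, and
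\begin{equation}\label{upstairs}
c\tilde z\ \text{ is a sum of divisors of good functions on the pieces.}
\end{equation}

Embed $C_1$ in $Q=P\times\PP^N$. Let $H$ be a high power of a very ample bundle, and let $\varphi_1,\dots,\varphi_{m-2}$ be general sections of $I_{C_1}\otimes H$. Then $\dim\Sigma\ls2$. Each fibre of the conormal sheaf of $C_1$ has dimension at most $m-1$. Outside a set of choices of codimension at least two, the $\varphi_j$ span a subspace of codimension at most one in that fibre. As $C_1$ is a curve, this holds at all its points. So $C_1$ is locally principal in $\Sigma$, and the $d\varphi_j$ are independent at the smooth points of $C_1^\circ$. They are also independent at the finitely many nodes, where the tangent space of $C_1$ has dimension two. Thus $\Sigma$ is a smooth surface along $C_1^\circ$, and every piece is locally principal in $\Sigma$.

By \eqref{pairs}, the vertical pairs in $\Sigma\sm C_1$ form a family of dimension at most $2m-3-2(m-2)=1$. Since $C_1$ is finite over $X$, a positive-dimensional fibre of $\Sigma\to X$ would contradict this. So $\Sigma$ is finite over $X$, which proves (1).

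It follows that the reduced vertical pairs meeting $C_1$ form a family of dimension at most one, and that finitely many meet $\tilde z$. At a given smooth point $q$ of $C_1^\circ$, the tangent plane of $\Sigma$ is a general plane through the tangent line of $C_1$. So it is not tangent to the fibre over $X$, and $q$ supports at most one non-reduced vertical pair. We impose this at the points of $\tilde z$ and at one point of each component of $C_1^\circ$. It then holds on $C_1$ outside a finite set $\Theta$ disjoint from $\tilde z$. This proves (2).

For (3), nilpotents and isolated points do not affect the question. So replace $\Sigma$ by $\Sigma_{\rm red}$ with its isolated points removed, and intersect the pieces with it. Then $\tilde A$ is reduced of dimension two, and each piece $C$ is an effective Cartier divisor on $\Sigma$. Its preimage $\tilde C$ in $\Spec(\tilde A)$ is again a Cartier divisor.

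A good function on a piece is a quotient of two regular good functions. Lift a regular good function to $a\in1+\dd$. Multiplication by $(a,1)\in\tilde A$ is an injective endomorphism of the perfect module $\OO_{\tilde C}$. Its cokernel has class zero, and is a module of finite length supported at smooth points, with cycle $\dv(a|_C)_+$. Now \eqref{upstairs} gives $c[\OO_{\tilde z_+}]=0$, and Theorem~\ref{inputs}(1) gives (3).
\end{proof}

\begin{Lemma}\label{serre}
Let $\NN$ be an invertible $A$-module. There is a section $(f,g)$ of $A\oplus\NN$ with zero scheme $\tilde z$ and $f\equiv1\bmod\dd$, such that $df\wedge dg$ takes any prescribed non-zero values at the points of $\tilde z$.
\end{Lemma}

\begin{proof}
We use Serre's construction \cite{Serre2}. Let $\mathfrak i\subseteq\tilde A$ be the ideal of $\tilde z_+$, and let $\tilde\NN=\NN\otimes_A\tilde A$. The points of $\tilde z_+$ are smooth of codimension two, so
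\[
\Ext^1(\mathfrak i,\tilde\NN^{-1})\cong\Hom\big(\textstyle\bigwedge^2(\mathfrak i/\mathfrak i^2),\ \tilde\NN^{-1}/\mathfrak i\tilde\NN^{-1}\big).
\]
A generator of this module gives an exact sequence $0\to\tilde\NN^{-1}\to G\to\mathfrak i\to0$ with $G$ projective of rank two. It is the Koszul resolution of a section of $G^\vee$, for an isomorphism $\det G\cong\tilde\NN^{-1}$. The Jacobian of that section along $\tilde z_+$ is, up to sign, the inverse of the chosen generator. So it can be prescribed.

By Proposition~\ref{surface}(3), $[G]=[\tilde A\oplus\tilde\NN^{-1}]$. By Theorem~\ref{inputs}(2), $G\cong\tilde A\oplus\tilde\NN^{-1}$. After scaling the first summand by a unit, this isomorphism respects determinants. We obtain sections $(f_+,g_+)$ and $(f_-,g_-)$ of $A\oplus\NN$ that agree modulo $\dd$. The first has zero scheme $\tilde z$ and the prescribed Jacobian. The second has no zeros, so $\alpha f_-+\beta g_-=1$ for some $\alpha\in A$ and $\beta\in\NN^{-1}$. Put
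\[
f=\alpha f_++\beta g_+,\qquad g=f_-g_+-g_-f_+.
\]
This substitution has determinant one, and $f\equiv1\bmod\dd$.
\end{proof}

\begin{Proposition}\label{curve}
There is a closed subscheme $C\subseteq P$ of dimension one, with ideal sheaf $I$, that contains $z$, is a smooth curve along $z$, and has the following properties.
\begin{enumerate}
\item $C\to X$ is a closed immersion.
\item Some $t\in\OO(C)$ has zero scheme $z$ and equals $1$ on the scheme $C\cap D$.
\item There are a vector bundle $G$ of rank $n-1$ on $C$, a surjection $\psi\colon G\to I/I^2$, and an isomorphism $\chi\colon\det V^\vee|_C\to\det G$, such that at each point of $z$
\[
\big(\textstyle\bigwedge^{n-1}\psi\big)(\chi(\omega))\wedge dt=\big(\bigwedge^n dx\big)(\omega)\qquad\text{for }\omega\in\det V^\vee.
\]
\end{enumerate}
\end{Proposition}

\begin{proof}
Keep the notation of Proposition~\ref{surface}, and put
\[
\NN=\big(\det V\otimes H^{-(m-2)}\otimes(\det\Omega_{Q/P})^{-1}\big)\big|_\Sigma.
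\]
For $(f,g)$ as in Lemma~\ref{serre}, the value of
\begin{equation}\label{jac}
d\varphi_1\wedge\dots\wedge d\varphi_{m-2}\wedge dg\wedge df
\end{equation}
at a point of $\tilde z$ is a non-zero element of the line $\det V\otimes\det\Omega_P$. We choose $(f,g)$ so that it equals $\bigwedge^ndx$.

Replace $g$ by $g+\lambda f$, where $\lambda$ is general in a subspace of $\NN$ that separates $\Sigma$. This does not change \eqref{jac}. Let $C=Z(g)\subseteq\Sigma$ and $t=f|_C$. Outside $\tilde z$, the sections $f$ and $g$ have no common zero. So a subscheme of length $j\ls2$ of $\Sigma\sm\tilde z$ lies in $C$ for a set of $\lambda$ that is empty or has codimension $j$. Therefore $C$ is a curve, misses $\Theta$, and contains no vertical pair disjoint from $\tilde z$.

Finitely many vertical pairs remain. A reduced one has a point outside $\tilde z$, because $z$ injects into $X$. A non-reduced one is a tangent direction at a point where $df$ and $dg$ are independent. In both cases a general $C$ does not contain it. So the finite map $C\to X$ has fibres of length at most one, and is a closed immersion. In particular $C$ embeds in $P$, and (1) and (2) hold.

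Let $I_Q$ be the ideal of $C$ in $Q$. As $Q\to P$ is smooth, there is an exact sequence
\[
0\to I/I^2\to I_Q/I_Q^2\to\Omega_{Q/P}|_C\to0.
\]
Since $C$ is affine, the $\varphi_j$ and a lift of $g$ give a surjection from $G'=((H^{-1})^{\oplus(m-2)}\oplus\NN^{-1})|_C$ onto $I_Q/I_Q^2$. Let $G$ be the kernel of $G'\to\Omega_{Q/P}|_C$. It has rank $n-1$ and surjects onto $I/I^2$. By the choice of $\NN$,
\[
\det G\cong\det G'\otimes(\det\Omega_{Q/P})^{-1}\cong\det V^\vee|_C.
\]
With this isomorphism, the left side of the formula in (3) is \eqref{jac}, up to a sign that depends only on $n$ and $N$. We absorb the sign into $\chi$.
\end{proof}

\section{Cancelling zeros along a curve}\label{S5}

In this section we modify the lift $x$ near the curve just constructed. The argument is an algebraic form of the Whitney trick. It plays the role that subtraction principles play for projective modules \cite{Murthy,BS}.

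\begin{Proposition}\label{whitney}
Given $C,t,G,\psi,\chi$ as in Proposition~\ref{curve}, the map $\bar x$ has a surjective lift.
\end{Proposition}

\begin{proof}
Write $\OO(C)=R/J$ and $\Lambda=\OO(1)|_C$. Then $\Lambda$ is a quotient of $L$, and $C=\PP(\Lambda)$. The function $t$ is a non-zerodivisor, and it has the same zero scheme on $C$ as $x$. So $x|_C=t\xi$ for a surjection $\xi\colon F/JF\to\Lambda$. The kernel of $\xi$ is projective of rank $n-1$ over $R/J$. Let $K\subseteq F$ be its preimage.

\emph{Step 1: the map $K\to I/I^2\otimes\Lambda$ induced by $x$ is onto.} Near a point of $\pi(C)\sm\pi(z)$, the map $x\colon F\to L$ is onto. So there $K$ surjects onto $\ker(L\to\Lambda)$, which generates $I(1)$. At a point of $z$, the differential $dx$ is an isomorphism, and it restricts to $\xi\,dt$ on the tangent line of $C$. So it carries the fibre of $\ker\xi$ onto the conormal space of $C$, twisted by $\Lambda$.

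\emph{Step 2: reduction to a cyclic module.} Consider the module of pairs $(v,\gamma)\in K\times(G\otimes\Lambda)$ with $x(v)=\psi(\gamma)$ in $I/I^2\otimes\Lambda$. By Step 1 and the surjectivity of $\psi$, it surjects onto $\ker\xi$, onto $G\otimes\Lambda$, and onto $I/I^2\otimes\Lambda$. At $q\in C$, the last module surjects onto the twisted cotangent space of the fibre of $\pi$, because $C$ meets that fibre in the reduced point $q$. Choose $n-2$ general pairs $(v_j,\gamma_j)$. Then at every $q\in C$:
\begin{itemize}
\item the $v_j$ are independent in the fibre of $\ker\xi$;
\item the $\gamma_j$ are independent in the fibre of $G\otimes\Lambda$;
\item the $x(v_j)$ span the twisted cotangent space of the fibre of $\pi$.
\end{itemize}
Indeed, the three spaces have dimensions $n-1$, $n-1$ and at most $n-3$. So each condition fails in codimension at least two, while $\dim C=1$.

Put $F_1=F/\sum Rv_j$ and $L_1=L/\sum Rx(v_j)$. Near $\pi(C)$, the module $F_1$ is projective of rank two and $L_1$ is locally cyclic. Invert an element $r\in1+J$ so that this holds everywhere. Then $L_1$ is an invertible module over a quotient ring $S$ of $R_r$, and $\PP(L_1)=\Spec(S)$ contains $C$. Let $I_1$ be the ideal of $C$ in $P\cap\Spec(S)$. The scheme $P\cap\Spec(S)$ has the same points as $\Spec(S)$, and over $R_r$ it is cut out in $P$ by the $x(v_j)$. The lift $x$ induces a section $x_1$ of the rank two projective $S$-module $V_1=\Hom(F_1,L_1)$, and $\xi$ is a nowhere vanishing section of $V_1|_C$.

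\emph{Step 3: an equation for $C$.} Wedging with the $v_j$ and with the $\gamma_j$ turns $\chi$ into an isomorphism from $\det V_1^\vee|_C$ to the quotient of $G$ by the subbundle spanned by the $\gamma_j\otimes\Lambda^{-1}$. Composing with $\psi$ gives a surjection
\[
\psi_1\colon\det V_1^\vee|_C\to I_1/I_1^2.
\]
Lift $\xi$ to $\sigma\in V_1$. The section $w=x_1\wedge\sigma$ of $\det V_1$ vanishes on $C$, so it also defines a map $\bar w\colon\det V_1^\vee|_C\to I_1/I_1^2$.

The two maps agree in the fibre at each $q\in z$. To see this, trivialize $\OO(1)$ near $q$. Complete the $v_j$ to a local basis $v_1,\dots,v_{n-2},v',v''$ of $F$ with $\xi(v')=0$ and $\xi(v'')=1$ at $q$. Then $dx(v'')\equiv dt$ modulo the conormal space of $C$. So Proposition~\ref{curve}(3) says that $\psi_1(v'\wedge v'')=dx_1(v')$ at $q$. On the other hand,
\[
w(v'\wedge v'')=x_1(v')\sigma(v'')-x_1(v'')\sigma(v')
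\]
also has differential $dx_1(v')$ at $q$.

Since $t$ generates the ideal of $z$ in $C$, the difference $\psi_1-\bar w$ lies in $t(\det V_1\otimes I_1/I_1^2)$. Adding to $\sigma$ a section $\varepsilon$ that vanishes on $C$ changes $\bar w$ by $t\,\xi\wedge\varepsilon$. As $\xi$ has no zeros, we can arrange that $\bar w=\psi_1$. By Nakayama's lemma, $w$ then generates $I_1$ near $C$. After multiplying $r$ by another element of $1+J$, the zero set of $w$ in $\Spec(S)$ is exactly $C$.

\emph{Step 4: the new lift.} The image of $L'$ in $L_1$ is $\mathfrak bL_1$ for an ideal $\mathfrak b\subseteq S$, whose image in $\OO(C)$ is the ideal of $C\cap D$. So there is $\tau\in\mathfrak b$ with $\tau|_C=1-t$. As $F_1$ is projective over $R_r$, the map $\tau\sigma\colon F_1\to\mathfrak bL_1$ lifts to a map $F_1\to L'_r$. Let $\theta\colon F_r\to L'_r$ be the composite. For some $l$, the map $r^l\theta$ is the localization of a map $\theta_0\colon F\to L'$. Put
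\[
y=x+r\theta_0.
\]
This is a lift of $\bar x$, and we check that it is onto at each point of $X$.

Where $r$ vanishes, $y$ agrees with $x$, and such a point is not in $\pi(z)$. Over $R_r$ we have $y(v_j)=x(v_j)$. So it suffices to show that the induced section $y_1=x_1+r^{l+1}\tau\sigma$ of $V_1$ has no zeros. Outside $C$ this follows from $y_1\wedge\sigma=w$. On $C$ we have $y_1=t\xi+(1-t)\xi=\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
If a surjective lift exists, then $e(\bar x)=0$ by Lemma~\ref{indep}. If $e(\bar x)$ is torsion, then a positive multiple of $z$ lies in $\RR$ by Proposition~\ref{modulus}. Propositions~\ref{curve} and~\ref{whitney} then give a surjective lift.
\end{proof}

\section{Free summands, generators and cancellation}\label{S6}

We now return to the notation of the introduction.

\begin{proof}[Proof of Theorems~\ref{A} and~\ref{B}]
Theorem~\ref{B} is the case $F=R^n$, $\bar L=0$ of Theorem~\ref{C}. Here the double is a disjoint union, and the Koszul complex has class $(1-[\OO(-1)])^n$.

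For Theorem~\ref{A}, note that $M$ has a free $\E$-summand of rank $i$ exactly when there are $u_1,\dots,u_i\in M$ such that the evaluation map $\E\to R^i$, $\varphi\mapsto(\varphi(u_a))_a$, is onto. Writing the $u_a$ in terms of the $m_j$, these evaluation maps are the restrictions to $\E$ of the maps $x'\colon R^n\to R^i$. Let $\bar x\colon R^n\to T$ be the projection. Then $x'|_\E$ is onto if and only if $(\bar x,x')\colon R^n\to T\oplus R^i$ is onto. So we must lift $\bar x$ to a surjection onto $L=T\oplus R^i$.

The number $\delta_\p^\E(M)$ is the rank of the pairing $M\times\E\to R$ over the residue field of $\p$. Hence $\mu_\p(T)=n-\delta^\E_\p(M)$. The hypothesis of Theorem~\ref{A} is therefore \eqref{hyp} for $L$, and it gives $\dim\PP(T)\ls n-i$. The double of $\PP(L)$ along $\PP(T)$ is $\Pi_i$, and the lift $(\bar x,0)$ shows that $e(\bar x)=e_i(M,\E)$. Now apply Theorem~\ref{C}.
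\end{proof}

\begin{proof}[Proof of Corollary~\ref{D}]
It suffices to treat the situation of Theorem~\ref{C}.

(1) Let $R'$ be the algebra. The double and the class $e(\bar x)$ commute with flat base change, so $e(\bar x)$ pulls back to zero. By the projection formula, $[R']\cdot e(\bar x)=0$. Elements of rank zero in $K_0(R)$ are nilpotent, so $[R']$ is a unit in $K_0(R)\otimes\mathbb Q$. Hence $e(\bar x)$ is torsion.

(2) Each $q\in z$ lies on a good curve $\Delta$ by Lemma~\ref{aux}. The Picard group of an affine curve over $\overline{\mathbb F}_p$ is torsion, so a positive multiple of $q$ is the divisor of a regular function on $\Delta$ that is invertible away from $q$. The unit group of the finite scheme $\Delta\cap D$ is also torsion, so a power of this function is good. Thus a positive multiple of $z$ lies in $\RR$, and Propositions~\ref{curve} and~\ref{whitney} apply.
\end{proof}

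The cancellation theorem of \cite[Section 3]{DSPY} states that $M\oplus R^j\cong M'\oplus R^j$ implies $M\cong M'$, provided that $\delta_\p(M)\gs\dim(R/\p)+1$ for all $\p$. For projective modules, Theorem~\ref{inputs}(2) lowers this bound by one. For arbitrary modules that is not possible.

\begin{Theorem}\label{example}
Over the polynomial ring $R$ in six variables over $\CC$, there are torsion-free modules $M$ and $M'$ such that $\delta_\p(M)=\delta_\p(M')\gs\max\{3,\dim(R/\p)\}$ for all $\p$ and $M\oplus R\cong M'\oplus R$, but only $M'$ has a non-zero free summand.
\end{Theorem}

\begin{proof}
Let $S=\CC[u_1,\dots,u_4]$, $R=S[y_1,y_2]$, $\mathfrak a=(y_1,y_2)$ and $f=u_1u_2u_3u_4(1-\sum u_j)$. The scheme $Z=\Spec(S/fS)$ is the boundary of the algebraic $4$-simplex. The module
\[
T=R^3/R(f,y_1,y_2)\oplus\mathfrak a\oplus\mathfrak a
\]
is torsion-free. Let $e_1,e_2,e_3$ be the generators of its first summand. For a row $a\in S^4$ that is unimodular modulo $f$, define a surjection $x_a\colon R^{10}\to T$ using the elements $a_1e_1,\dots,a_4e_1,e_2,e_3$ and the four standard generators of $\mathfrak a\oplus\mathfrak a$. Let $M_a$ be the cokernel of the dual map $T^\vee\to R^{10}$. It embeds in $(\ker x_a)^\vee$, so it is torsion-free. Since $T\to T^{\vee\vee}$ is injective, $M_a^\vee=\ker x_a$.

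It follows that $\delta_\p(M_a)=10-\mu_\p(T)$. This is $6$ if $\mathfrak a\not\subseteq\p$, it is $4$ if $\mathfrak a\subseteq\p$ and $f\notin\p$, and it is $3$ otherwise. So the required inequalities hold. Any two of the maps $(x_a,0)\colon R^{20}\to T$ differ by an automorphism of $R^{20}$, as in Schanuel's lemma. Hence the $M_a$ are stably isomorphic. By the cancellation theorem just quoted, the modules $M_a\oplus R$ are all isomorphic. For $a=(1,0,0,0)$ the module $M'=M_a$ has a free summand.

Suppose that $M_a$ has a non-zero free summand. Then $x_a$ lifts to a surjection $R^{10}\to T\oplus R$. We have $T/\mathfrak aT\cong S/fS\oplus S^6$. Reducing modulo $\mathfrak a$ and restricting to the first four coordinates gives a surjection $(a,b)\colon S^4\to S/fS\oplus S$. So $b$ is unimodular over $S$, and $a,b$ are linearly independent at each point of $Z$. The homotopies $(1-t)a+tb$ and $b(tu)$ then connect $a\colon Z\to\mathbb A^4\sm0$ to a constant map.

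It remains to find a row $a$ for which this is impossible. Consider the simplicial set of morphisms from the algebraic simplices over $\CC$ to $\mathbb A^4\sm0$. By the Quillen--Suslin theorem it is a single orbit of the corresponding simplicial group for $\mathrm{SL}_4$, so it is a Kan complex. By \cite[Section 4.2]{AHW}, its homotopy groups are the values on $\CC$ of the $\mathbb A^1$-homotopy sheaves of $\mathbb A^4\sm0$. By \cite[Theorem 6.40]{Morel}, the third of these is $K_4^{MW}(\CC)$, which surjects onto $K^M_4(\CC)\neq0$. A non-zero element is represented by a map from the boundary of the $4$-simplex, that is, by a morphism $a\colon Z\to\mathbb A^4\sm0$. This morphism is not homotopic to a constant, and we take $M=M_a$.
\end{proof}

Finally, suppose that $M$ is projective and $\E=M^\vee$. Then $T$ is projective, and $e_1(M,\E)$ is the push-forward of $\sum_j(-1)^j[\bigwedge^jM^\vee]$ along a section of the flat projective morphism $\Pi_1\to\Spec(R)$. This push-forward is split injective, so Theorem~\ref{A} contains Theorem~\ref{murthy} for $d\gs3$. The same computation, for an invertible module of order two on a smooth affine curve, shows that the number $3$ in Theorem~\ref{A} cannot be replaced by $1$. We do not know whether it can be replaced by $2$.

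\end{document}
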